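\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sM}{\mathsf{M}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of exact bounds for quadratic processes]{A short proof of the exact bounds for Gaussian quadratic empirical processes}
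\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $n\times p$ standard Gaussian matrix and $T\subset\R^p$ a compact set. Han bounded the suprema of the quadratic processes $\pm(n^{-1}\norm{Gt}^2-\zeta\norm{t}^2)$, $t\in T$, with optimal leading constant, in terms of the stochastic Gaussian widths of the spherical sections of $T$.

We give a short proof of this theorem. The support function of any compact set of Gaussian measure at least $1/2$ controls $\norm{Gt}-\sqrt n\norm{t}$, for all $t$ at once and with Gaussian tails. Han's bound follows on choosing the set by Chebyshev's inequality and squaring. The only outside results used are the Gaussian Poincar\'e inequality, Gaussian concentration for Lipschitz functions, and the Gaussian interpolation formula.

The proof also gives slightly more: the error term has explicit constants and does not depend on $\zeta$, and $\zeta\norm{t}^2$ may be replaced by any continuous function of $t$.
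\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results}\label{sec:main}

\subsection{Exact bounds for the quadratic process}

Let $G\in\R^{n\times p}$ have i.i.d.\ $\mathcal N(0,1)$ entries, and put $G_n\equiv G/\sqrt n$. Fix a nonempty compact set $T\subset\R^p$ other than $\{0\}$. This paper concerns the uniform deviation of $\norm{G_nt}^2$ from its mean $\norm{t}^2$ over $t\in T$. With $h\sim\mathcal N(0,I_p)$, denote the radius, Gaussian width and stable dimension of $T$ by
\[
r(T)\equiv\max_{t\in T}\norm{t},\qquad
w(T)\equiv\E^{1/2}\Big(\max_{t\in T}\ip{h}{t}\Big)^2,\qquad
d(T)\equiv\frac{w^2(T)}{r^2(T)}.
\]
Chaining arguments \cite{KM05,MPTJ07,Men10,Dir15} bound the expected deviation by a constant multiple of $r^2(T)(\sqrt{d(T)/n}+d(T)/n)$. Han \cite{Han22} sharpened this by treating each radius separately. For $\alpha\in\Lambda_T\equiv\{\norm{t}:t\in T\}$, let
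\[
W_\alpha\equiv\frac1{\sqrt n}\max_{t\in T,\,\norm{t}=\alpha}\ip{h}{t},
\]
and for $\zeta\in\R$ define
\begin{align*}
E_{+,\zeta}(T)&\equiv\E\sup_{\alpha\in\Lambda_T}\big\{(\alpha+W_\alpha)^2-\zeta\alpha^2\big\},\\
E_{-,\zeta}(T)&\equiv\E\sup_{\alpha\in\Lambda_T}\big\{\zeta\alpha^2-(\alpha-W_\alpha)_+^2\big\}.
\end{align*}
Our purpose is to give a short proof of his main theorem, in the following form.

\begin{theorem}\label{thm:main}
For any $\zeta\in\R$ and $x\ge1$, with probability at least $1-e^{-x}$, both of the inequalities
\[
\sup_{t\in T}\pm\big(\norm{G_nt}^2-\zeta\norm{t}^2\big)
\le E_{\pm,\zeta}(T)+60\,r^2(T)\bigg(\sqrt{1\vee\frac{d(T)}n}\sqrt{\frac xn}+\frac xn\bigg)
\]
hold.
\end{theorem}

This contains \cite[Theorem 1.1]{Han22}, which assumes $0\in T$ and has $1\vee\abs{\zeta}\vee(d(T)/n)$ under the first square root. The case $\zeta=1$ yields the two-sided bound \cite[Theorem 1.2]{Han22}.

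\begin{theorem}\label{thm:twosided}
Let $T_0\equiv T\cup\{0\}$. There is a universal constant $C>0$ such that for any $x\ge1$, with probability at least $1-e^{-x}$,
\begin{align*}
&\sup_{t\in T}\big|\norm{G_nt}^2-\norm{t}^2\big|
\le E_{+,1}(T_0)+60\,r^2(T)\bigg(\sqrt{1\vee\frac{d(T)}n}\sqrt{\frac xn}+\frac xn\bigg)\\
&\quad\le r^2(T)\bigg(1+\sqrt{\frac{Cx}{d(T)}}+\frac{Cx}{\sqrt{d(T)(n\vee d(T))}}\bigg)\bigg(2\sqrt{\frac{d(T)}n}+\frac{d(T)}n\bigg).
\end{align*}
\end{theorem}

\begin{remark}
The proof in \cite{Han22} is the only earlier one we know. It introduces two auxiliary vector variables so that the Gaussian min-max theorem \cite{Gor85,Gor88,TOH14} applies. It then compactifies their ranges, analyzes the resulting saddle point problem, and integrates a polynomial tail bound. Exponential tails come from a separate concentration inequality for the quadratic process, proved by truncation as in \cite{KL17}. None of these steps occurs below. We do keep one of Han's ideas: the variance of the limiting functional is bounded by the Poincar\'e inequality, as in \cite[Proposition 4.5]{Han22}.
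\end{remark}

\subsection{An extension: arbitrary centering and an envelope principle}

The form of the centering $\zeta\norm{t}^2$ plays no role in the argument. What we prove is the following.

\begin{theorem}\label{thm:general}
Let $\phi:T\to\R$ be continuous, and for $a\in\R^p$ put
\[
\sF_\pm(a)\equiv\max_{t\in T}\pm\bigg\{\Big(\norm{t}+\frac{\ip{a}{t}}{\sqrt n}\Big)_+^2-\phi(t)\bigg\}.
\]
For each choice of sign and any $x\ge1$, with probability at least $1-e^{-x}$,
\[
\sup_{t\in T}\pm\big(\norm{G_nt}^2-\phi(t)\big)
\le\E\sF_\pm(h)+r^2(T)\bigg\{20\bigg(1+\sqrt{\frac{d(T)}n}\bigg)\sqrt{\frac xn}+\frac{12x}n\bigg\}.
\]
\end{theorem}

Theorem \ref{thm:general} is deduced from a statement that involves neither $T$ nor squares. Let $g\sim\mathcal N(0,I_n)$.

\begin{theorem}[Envelope principle]\label{thm:envelope}
Let $\rho:\R^n\to\R$ be $1$-Lipschitz, with $\rho(\lambda v)=\lambda\rho(v)$ for all $\lambda\ge0$. Let $A\subset\R^p$ be compact, with $\Prob(h\in A)\ge1/2$. For any $x>0$, with probability at least $1-e^{-x}$,
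\[
\rho(Gt)\le\norm{t}\E\rho(g)+\max_{a\in A}\ip{a}{t}+\big(1+\sqrt{2x}\big)\norm{t}
\qquad\text{for all }t\in\R^p.
\]
\end{theorem}

\begin{remark}
The idea of transferring a deterministic envelope from $\ip{h}{t}$ to $\norm{Gt}$ is not ours. It goes back to Gordon \cite[Lemma 3.1]{Gor88}. The closest statement is due to Zhou, Koehler, Sutherland and Srebro \cite[Theorem 1]{ZKSS21}, who use the min-max theorem to turn a high-probability envelope into a uniform lower bound on the empirical square loss; see also \cite{ZDKS23} for square-root Lipschitz losses. Theorem \ref{thm:envelope} is a variant that covers both directions and needs the envelope only with probability $1/2$. The observation that shortens Han's proof is that $A$ can be chosen inside a sublevel set of $\sF_\pm$ itself.
\end{remark}

\subsection{Organization}

Section \ref{sec:app} records two quick applications, and Section \ref{sec:outline} lists the tools and describes the argument. Section \ref{sec:proofs} proves the four theorems above. The one comparison inequality we need is proved in full in Appendix \ref{sec:appendix}.

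\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm, $\partial B_p$ for the unit sphere of $\R^p$, $a\vee b\equiv\max\{a,b\}$, $a_+\equiv a\vee0$ and $a_+^2\equiv(a_+)^2$. Lipschitz constants of functions of a matrix refer to the Frobenius norm. In proofs, $r,w,d$ stand for $r(T),w(T),d(T)$. The Gaussian objects $G,g,h$ are independent.

\section{Applications}\label{sec:app}

\subsection{Application I: a two-sided Chevet inequality}

The envelope principle gives the two-sided Chevet inequality with leading constant one. This is the outer bound in \cite[Theorem 1.4]{Han22}; we do not treat its multiscale refinement.

\begin{corollary}
Let $S\subset\R^n$ be nonempty and compact, and let $\zeta_S\equiv n^{-1/2}\E\max_{s\in S}\ip{s}{g}$. For any $x\ge1$, with probability at least $1-e^{-x}$,
\[
\sup_{t\in T}\Big|\max_{s\in S}\ip{s}{G_nt}-\zeta_S\norm{t}\Big|
\le\frac{r(S)}{\sqrt n}\big(w(T)+5\,r(T)\sqrt x\big).
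\]
\end{corollary}

\begin{proof}
We may assume $r(S)>0$. By the Poincar\'e and Chebyshev inequalities, the set $\{a:\max_{t\in T}\ip{a}{t}\le w+2r\}$ has Gaussian measure at least $3/4$. It therefore contains a compact set $A$ of measure at least $1/2$. Apply Theorem \ref{thm:envelope} to the two functions $\rho(v)=\pm\max_{s\in S}\ip{s}{v}/r(S)$, with $2x$ in place of $x$, and use $3+2\sqrt x\le5\sqrt x$.
\end{proof}

\subsection{Application II: covariance estimation}

Let $\widehat\Sigma\equiv\Sigma^{1/2}G_n^\top G_n\Sigma^{1/2}$ be the sample covariance of $n$ observations from $\mathcal N(0,\Sigma)$, with $\Sigma$ positive definite. Let $\mathsf r(\Sigma)\equiv\tr(\Sigma)/\norm{\Sigma}_{\mathrm{op}}$. Han used Theorem \ref{thm:twosided} to obtain optimal constants in the bound of Koltchinskii and Lounici \cite{KL17} for $\norm{\widehat\Sigma-\Sigma}_{\mathrm{op}}$; see \cite{BCSvH24,Sto26} for further work on the precise size of this error. Theorem \ref{thm:general} allows any symmetric matrix to be subtracted from $\widehat\Sigma$, at no cost in the error term.

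\begin{corollary}
Let $K\in\R^{p\times p}$ be symmetric. For each choice of sign and any $x\ge1$, with probability at least $1-e^{-x}$,
\begin{align*}
\lambda_{\max}\big(\pm(\widehat\Sigma-K)\big)
&\le\E\max_{v\in\partial B_p}\pm\bigg\{\Big(\norm{\Sigma^{1/2}v}+\frac{\ip{h}{\Sigma^{1/2}v}}{\sqrt n}\Big)_+^2-\ip{v}{Kv}\bigg\}\\
&\qquad+\norm{\Sigma}_{\mathrm{op}}\bigg\{20\bigg(1+\sqrt{\frac{\mathsf r(\Sigma)}n}\bigg)\sqrt{\frac xn}+\frac{12x}n\bigg\}.
\end{align*}
\end{corollary}

\begin{proof}
In Theorem \ref{thm:general} take $T=\Sigma^{1/2}\partial B_p$ and $\phi(\Sigma^{1/2}v)=\ip{v}{Kv}$. Then $r^2=\norm{\Sigma}_{\mathrm{op}}$ and $w^2=\tr(\Sigma)$.
\end{proof}

\section{Proof outline}\label{sec:outline}

\subsection{Technical tools}

We quote three textbook facts. In the first two, $\gamma$ is a standard Gaussian vector in $\R^m$ and $f:\R^m\to\R$.

\smallskip
\noindent(G1) \emph{Poincar\'e inequality} \cite[Theorem 3.20]{BLM13}. If $f$ is locally Lipschitz and $\E f^2(\gamma)<\infty$, then $\var f(\gamma)\le\E\norm{\nabla f(\gamma)}^2$.

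\smallskip
\noindent(G2) \emph{Concentration} \cite[Theorem 5.6]{BLM13}. If $f$ is $1$-Lipschitz and $x>0$, then $\Prob\big(f(\gamma)>\E f(\gamma)+\sqrt{2x}\big)\le e^{-x}$.

\smallskip
\noindent(G3) \emph{Interpolation} \cite[Lemma 7.2.7]{Ver18}. If $\xi,\eta$ are independent centered Gaussian vectors in $\R^m$, and $H\in C^2(\R^m)$ has bounded first and second derivatives, then
\[
\E H(\xi)-\E H(\eta)=\frac12\int_0^1\E\tr\Big[\big(\cov\xi-\cov\eta\big)\,\nabla^2H\big(\sqrt u\,\xi+\sqrt{1-u}\,\eta\big)\Big]\,du.
\]

One use of (G3) gives the following comparison inequality.

\begin{proposition}\label{prop:comparison}
If $\rho:\R^n\to\R$ is $1$-Lipschitz and $\psi:\partial B_p\to\R$ is continuous, then
\[
\E\max_{t\in\partial B_p}\{\rho(Gt)-\psi(t)\}
\le\E\rho(g)+\E\max_{t\in\partial B_p}\{\ip{h}{t}-\psi(t)\}.
\]
\end{proposition}

For $\rho=\pm\norm{\cdot}$ this is a form of the classical inequalities of Chevet and Gordon \cite{Gor85,Gor88}, and we claim no novelty for it. The direct proof in Appendix \ref{sec:appendix} treats both signs in one computation and needs no min-max theorem.

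\subsection{Proof outline for Theorem \ref{thm:main}}

Call a vector $a\in\R^p$ typical if $\sF_\pm(a)$ is not much larger than its mean and $\max_{t\in T}\ip{a}{t}$ is not too large. Second moments show that most vectors are typical. By the envelope principle, with high probability every $t\in T$ has a typical $a$ for which $\norm{G_nt}$ is bounded, on the required side and up to $O(r\sqrt{x/n})$, by $\norm{t}+\ip{a}{t}/\sqrt n$. Squaring finishes the proof. The exponential tail thus comes entirely from a Lipschitz function of $G$, and only a variance bound is needed for the quadratic functional $\sF_\pm$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:envelope}}

Let $\psi(t)\equiv\max_{a\in A}\ip{a}{t}$ and $D\equiv\dist(h,A)$. For $t\in\partial B_p$,
\[
\ip{h}{t}-\psi(t)=\min_{a\in A}\ip{h-a}{t}\le D.
\]
Since $\Prob(D>0)\le1/2$, the Cauchy--Schwarz inequality gives $2(\E D)^2\le\E D^2$. Hence $(\E D)^2\le\var D\le1$ by (G1). Proposition \ref{prop:comparison} now shows that
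\[
\max_{t\in\partial B_p}\{\rho(Gt)-\psi(t)\}
\]
has mean at most $\E\rho(g)+1$. This maximum is a $1$-Lipschitz function of $G$, so (G2) gives the claim for unit vectors $t$. It extends to all $t$ by homogeneity.\qed

\subsection{Proof of Theorem \ref{thm:general}}

Fix the sign, write $\sF\equiv\sF_\pm$, and set
\[
y_t(a)\equiv\norm{t}+\frac{\ip{a}{t}}{\sqrt n},\qquad
\sM(a)\equiv\max_{t\in T}y_t(a)_+,\qquad
L\equiv\frac r{\sqrt n},\qquad
R\equiv r+\frac w{\sqrt n}.
\]

\noindent(\textbf{Step 1}: the set $A$). Minkowski's inequality gives $\E\sM^2(h)\le R^2$. Each $y_t$ is $L$-Lipschitz, so
\[
\abs{\sF(a)-\sF(a')}\le\max_{t\in T}\big|y_t(a)_+^2-y_t(a')_+^2\big|
\le L\big(\sM(a)+\sM(a')\big)\norm{a-a'}.
\]
Thus $\norm{\nabla\sF}\le2L\sM$ almost everywhere, and $\var\sF(h)\le4L^2R^2$ by (G1). By the Chebyshev and Markov inequalities, the set
\begin{equation}\label{eq:typical}
\big\{a\in\R^p:\ \sF(a)\le\E\sF(h)+6LR,\ \ \sM(a)\le2R\big\}
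\end{equation}
has Gaussian measure at least $1-\frac19-\frac14>\frac12$. Let $A$ be a compact subset of it with measure at least $1/2$.

\smallskip
\noindent(\textbf{Step 2}: the envelope). Apply Theorem \ref{thm:envelope} to the function $\rho=\pm\norm{\cdot}$ and the set $\pm A$. By (G1) we have $n-1\le(\E\norm{g})^2\le n$, so $\abs{\E\norm{g}-\sqrt n}\le1$. Therefore, with probability at least $1-e^{-x}$, for every $t\in T$ there is an $a\in A$ such that
\begin{equation}\label{eq:linear}
\pm\big(\norm{G_nt}-y_t(a)\big)\le\epsilon\equiv\big(2+\sqrt{2x}\big)L.
\end{equation}

\noindent(\textbf{Step 3}: squaring). For $b\ge0$ and $y\in\R$,
\[
\pm(b-y)\le\epsilon\quad\Longrightarrow\quad\pm(b^2-y_+^2)\le2\epsilon y_++\epsilon^2.
\]
For the upper sign, square $b\le y_++\epsilon$. For the lower sign, use the tangent line inequality $b^2\ge y_+^2+2y_+(b-y)$ for the convex function $y\mapsto y_+^2$. So \eqref{eq:linear} and \eqref{eq:typical} give, for every $t\in T$ and the corresponding $a$,
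\[
\pm\big(\norm{G_nt}^2-\phi(t)\big)\le\sF(a)+2\epsilon\sM(a)+\epsilon^2
\le\E\sF(h)+6LR+4\epsilon R+\epsilon^2.
\]
For $x\ge1$ we have $6L+4\epsilon\le20L\sqrt x$ and $\epsilon^2\le12L^2x$. Since $LR=r^2(1+\sqrt{d/n})/\sqrt n$ and $L^2=r^2/n$, this is the stated bound.\qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:twosided}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\phi(t)=\zeta\norm{t}^2$ and group the points of $T$ by their norm. As $y\mapsto y_+^2$ is nondecreasing,
\begin{align*}
\sF_+(h)&=\sup_{\alpha\in\Lambda_T}\big\{(\alpha+W_\alpha)_+^2-\zeta\alpha^2\big\},\\
\sF_-(-h)&=\sup_{\alpha\in\Lambda_T}\big\{\zeta\alpha^2-(\alpha-W_\alpha)_+^2\big\}.
\end{align*}
Hence $\E\sF_\pm(h)\le E_{\pm,\zeta}(T)$. Apply Theorem \ref{thm:general} to each sign with $2x$ in place of $x$, and note that $2e^{-2x}\le e^{-x}$ and $40\sqrt2\le60$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twosided}]
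Here $W_\alpha$ refers to $T_0$. The tangent line inequality gives
\[
\alpha^2-(\alpha-W_\alpha)_+^2\le2\alpha W_\alpha\le(\alpha+W_\alpha)^2-\alpha^2,
\]
so $E_{-,1}(T_0)\le E_{+,1}(T_0)$. Since $r(T_0)=r$ and $d(T_0)\le d$, the first inequality follows from Theorem \ref{thm:main} applied to $T_0$.

For the second, let $V_\pm\equiv\max_{t\in T}\ip{\pm h}{t}$ and $m\equiv\E V_\pm\in[0,w]$. Then
\[
\sqrt n\,\abs{W_\alpha}\le V_+\vee V_-\le m+\big\{(V_+-m)^2+(V_--m)^2\big\}^{1/2}.
\]
By (G1), the right side has $L^2$ norm at most $w+\sqrt2\,r$. Writing $B\equiv2\sqrt{d/n}+d/n$, we obtain
\[
\frac{E_{+,1}(T_0)}{r^2}\le\frac{2(\sqrt d+\sqrt2)}{\sqrt n}+\frac{(\sqrt d+\sqrt2)^2}n
\le B+\frac{5(1+\sqrt{d/n})}{\sqrt n}.
\]
Finally, $(1+\sqrt{d/n})/\sqrt n\le B/\sqrt d$ and $1/n\le B/\sqrt{d(n\vee d)}$. The claim follows with $C=65^2$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:comparison}}\label{sec:appendix}

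We use the smooth maximum, as in Chatterjee's proof of the Sudakov--Fernique inequality \cite{Cha05}, and an extra scalar Gaussian variable to equalize variances, as in \cite{Gor88}.

By monotone convergence along a countable dense subset of $\partial B_p$, it suffices to take both maxima over finitely many unit vectors $t_1,\dots,t_N$. Convolution with a narrow Gaussian density changes $\rho$ by a uniformly small amount. We may therefore assume that $\rho$ is smooth, with $\norm{\nabla\rho}\le1$ and bounded Hessian.

For $\beta>0$ and $y\in\R^N$, let
\[
f(y)\equiv\frac1\beta\log\sum_{i=1}^Ne^{\beta(y_i-\psi(t_i))}.
\]
This function is within $\beta^{-1}\log N$ of $\max_i\{y_i-\psi(t_i)\}$. Its first and second derivatives are bounded, and $\partial_{ij}f=-\beta\,\partial_if\,\partial_jf\le0$ for $i\ne j$. Let $z\sim\mathcal N(0,1)$ be independent of $G,g,h$. On $(\R^n\times\R)^N$, apply (G3) to
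\[
H\big((v_i,s_i)_{i}\big)\equiv f\big((\rho(v_i)+s_i)_{i}\big),\qquad
\xi\equiv(Gt_i,\,z)_{i},\qquad
\eta\equiv\big(g,\,\ip{h}{t_i}\big)_{i}.
\]
The $(i,j)$ block of $\cov\xi-\cov\eta$ is $(1-\ip{t_i}{t_j})\diag(-I_n,1)$, which vanishes for $i=j$. For $i\ne j$, the $(i,j)$ block of $\nabla^2H$ is $\partial_{ij}f$ times the outer product of the vectors $(\nabla\rho(v_i),1)$ and $(\nabla\rho(v_j),1)$. The trace in (G3) therefore equals
\[
\sum_{i\ne j}\partial_{ij}f\cdot\big(1-\ip{t_i}{t_j}\big)\big(1-\ip{\nabla\rho(v_i)}{\nabla\rho(v_j)}\big)\le0.
\]
Hence $\E H(\xi)\le\E H(\eta)$, and letting $\beta\to\infty$ gives
\[
\E\max_i\{\rho(Gt_i)+z-\psi(t_i)\}\le\E\max_i\{\rho(g)+\ip{h}{t_i}-\psi(t_i)\}.
\]
The terms $z$ and $\rho(g)$ do not depend on $i$, and $\E z=0$. This proves the proposition.\qed

\end{document}
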